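# An elementary proof of the spectral radius type formula for composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Queffélec and Rodríguez-Piazza proved that the approximation numbers of a composition operator on a weighted analytic Hilbert space satisfy $a_n(C_\varphi)^{1/n}\to\exp(-1/\operatorname{Cap}\varphi(\mathbb D))$, where $\operatorname{Cap}$ is the Green capacity. We give a short proof directly from the definition of capacity. It uses no theorem of potential theory or of the theory of widths.

## 1. The theorem

Let $\omega:[0,1)\to(0,\infty)$ be continuous and integrable. Let $H$ be the Hilbert space of holomorphic functions on the unit disk $\mathbb D$ with
$$\|f\|^2=|f(0)|^2+\int_{\mathbb D}|f'(z)|^2\,\omega(|z|)\,dA(z)<\infty ,$$
where $dA$ is normalized area measure. Up to equivalent norms, these spaces include the Hardy, Bergman and Dirichlet spaces.

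A holomorphic map $\varphi:\mathbb D\to\mathbb D$ is a *symbol* if $C_\varphi f=f\circ\varphi$ defines a bounded operator on $H$. Taking $f(z)=z$ shows that then $\varphi\in H$. The approximation numbers
$$a_n=a_n(C_\varphi)=\inf\{\|C_\varphi-R\|:\operatorname{rank}R<n\}$$
form a non-increasing sequence.

For $z,w\in\mathbb D$ put
$$b_w(z)=\frac{z-w}{1-\bar wz},\qquad \rho(z,w)=|b_w(z)|,\qquad g(z,w)=\log\frac1{\rho(z,w)}>0 .$$
Thus $\rho$ is the pseudo-hyperbolic metric and $g$ is the Green function. The Green capacity of $X\subset\mathbb D$ is $\operatorname{Cap}X=1/V(X)$, where
$$V(X)=\inf_\mu I(\mu),\qquad I(\mu)=\iint g\,d\mu\,d\mu ,$$
and $\mu$ runs over the probability measures supported by compact subsets of $X$.

**Theorem** ([1, Theorem 3.1]). *If $\varphi$ is a symbol for $H$ and $\|\varphi\|_\infty<1$, then*
$$\lim_{n\to\infty}a_n(C_\varphi)^{1/n}=e^{-1/\operatorname{Cap}\varphi(\mathbb D)} .$$

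### Previous work

The only proof I know in this generality is the original one [1]. It has four ingredients:

1. Widom's upper bound for the widths of the unit ball of $H^\infty$ in $C(K)$, obtained by rational approximation [2, Theorem 2].
2. Widom's matching lower bound [2, Theorem 7]. Both bounds use de la Vallée Poussin's definition of capacity, which must be identified with the one above.
3. The equality $\operatorname{Cap}\varphi(\mathbb D)=\operatorname{Cap}\overline{\varphi(\mathbb D)}$, deduced from theorems of Beurling–Brelot and Cartan on thin sets.
4. Two Taylor truncation arguments, which transfer Widom's bounds from $H^\infty$ to $H$.

There are other approaches to Widom's asymptotics. Fisher and Micchelli [3] expressed the widths exactly through extremal Blaschke products. Bandtlow and Nivoche [4], and Finski [5] for metric entropy, gave new proofs in several variables using pluripotential theory. These results concern a fixed compact set, so they do not remove ingredients 3 and 4. The several-variable sequel [6] to [1] rests on the Zakharyuta–Nivoche width theorem.

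### What is new

The contribution of this note is a proof that needs none of the four ingredients. It has three steps.

- We bound $a_n$ above and below by quotients of consecutive Fekete products, working directly in $H$ (Lemma 1).
- We compare Fekete products with the capacity of the *open* set $\varphi(\mathbb D)$, by spreading point masses along paths inside that set (Lemma 2).
- We multiply the bounds. The quotients telescope and give the asymptotics of $a_1\cdots a_n$. Monotonicity then gives those of $a_n$.

No equilibrium measure or weak limit of measures is needed. Section 5 shows that the same argument covers the other two cases treated in [1], namely $\|\varphi\|_\infty=1$ and the spaces $H^p$.

The individual devices are classical. Extremal products, and the device of adding or deleting a point, go back to Fekete [7]; the hyperbolic version is due to Tsuji [8]. Blaschke products and interpolation are used to estimate widths and approximation numbers in [3] and [9]. Lemma 2 adapts the usual smearing proof of the Fekete–Szegő theorem, combining it with the radial projection argument for the capacity of a continuum (see [10, Chapter 5] and [1, §3.4]).

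## 2. Approximation numbers and Fekete products

If $\varphi$ is constant, then $C_\varphi$ has rank one and both sides of the formula are $0$. So assume that $\varphi$ is not constant. Then $\Omega=\varphi(\mathbb D)$ is open and connected, and $\overline\Omega\subset\mathbb D$.

Since $\omega$ is locally bounded below, the mean value inequality for $f'$, followed by integration from $0$, gives
$$|f(z)|+|f'(z)|\le C_s\|f\|\qquad(f\in H,\ |z|\le s<1).\tag{1}$$

For an infinite compact set $K\subset\mathbb D$ define
$$D_n(K)=\max_{z_1,\dots,z_n\in K}\ \prod_{i<j}\rho(z_i,z_j)>0,\qquad D_0(K)=D_1(K)=1 .$$
Points $z_1,\dots,z_n$ attaining the maximum are called *Fekete points*. They are distinct. For such points put
$$B=\prod_{j=1}^n b_{z_j},\qquad B_i=\prod_{j\ne i}b_{z_j}.$$
Adding a point $z$ multiplies the product of distances by $|B(z)|$, and deleting $z_i$ divides it by $|B_i(z_i)|$. Hence
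$$\max_K|B|\le\frac{D_{n+1}(K)}{D_n(K)},\qquad |B_i(z_i)|\ge\frac{D_n(K)}{D_{n-1}(K)} .\tag{2}$$

**Lemma 1.** (a) *For every infinite compact set $K\subset\Omega$ there is $c>0$ such that*
$$a_n\ge\frac{c}{n^2}\,\frac{D_n(K)}{D_{n-1}(K)}\qquad(n\ge1).$$

(b) *For every $\varepsilon>0$ there is $C$ such that*
$$a_{n+2}\le Ce^{\varepsilon n}\,\frac{D_{n+1}(\overline\Omega)}{D_n(\overline\Omega)}\qquad(n\ge1).$$

*Proof.* (a) The open sets $\varphi(s\mathbb D)$ increase to $\Omega$, so $K\subset\varphi(s\mathbb D)$ for some $s<1$. Take Fekete points $z_1,\dots,z_n$ of $K$. On $\mathbb D$ we have $|b_w|\le1$ and $|b_w'|\le2/(1-|w|)$. Since $\omega$ is integrable, it follows that $\|B_i\|\le An$, where $A$ depends only on $K$ and $\omega$.

Let $\operatorname{rank}R<n$. The vectors $RB_1,\dots,RB_n$ are linearly dependent, so $Rf=0$ for some $f=\sum c_iB_i$ with $\max_i|c_i|=|c_k|=1$. Then $\|f\|\le An^2$. Also $f(z_k)=c_kB_k(z_k)$, and $z_k=\varphi(u)$ for some $|u|<s$. By (2) and (1),
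$$\frac{D_n(K)}{D_{n-1}(K)}\le|f(\varphi(u))|\le C_s\|C_\varphi f\|=C_s\|(C_\varphi-R)f\|\le C_sAn^2\,\|C_\varphi-R\| .$$
Take the infimum over $R$.

(b) As $|z|\to1$, we have $|b_w(z)|\to1$ uniformly for $w\in\overline\Omega$. Choose $s\in(\|\varphi\|_\infty,1)$ such that $|b_w(z)|\ge e^{-\varepsilon}$ whenever $|z|=s$ and $w\in\overline\Omega$. Take Fekete points $z_1,\dots,z_n$ of $\overline\Omega$, and set
$$M=\{f\in H:\ f(\varphi(0))=f'(z_1)=\dots=f'(z_n)=0\}.$$
By (1), this is a closed subspace of codimension at most $n+1$. Taking for $R$ the orthogonal projection onto $M^\perp$ followed by $C_\varphi$, we get $a_{n+2}\le\|C_\varphi|_M\|$.

Let $f\in M$. The function $f'/B$ is holomorphic in $\mathbb D$, and by (1) its modulus on $|z|=s$ is at most $C_se^{\varepsilon n}\|f\|$. By the maximum principle the same bound holds on $\Omega$. Since $f(\varphi(0))=0$, the chain rule and (2) give
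$$\|f\circ\varphi\|\le\|\varphi\|\,\sup_\Omega|f'|\le\|\varphi\|\,C_se^{\varepsilon n}\,\frac{D_{n+1}(\overline\Omega)}{D_n(\overline\Omega)}\,\|f\| .\qquad\square$$

## 3. Fekete products and capacity

Write
$$E_n(K)=-\log D_n(K)=\min_{z_1,\dots,z_n\in K}\ \sum_{i<j}g(z_i,z_j).$$
A minimum is at most an average. So for every probability measure $\mu$ on $K$, integration against $\mu^{\otimes n}$ gives
$$E_n(K)\le\binom n2I(\mu)\qquad(n\ge2).\tag{3}$$
The converse estimate is where we use that $\Omega$ is connected.

**Lemma 2.** *The number $V(\Omega)$ is finite, and $V(\Omega)\le\liminf_{n\to\infty}2E_n(\overline\Omega)/n^2$.*

*Proof.* Fix $0<\varepsilon<1/4$. Choose $\delta>0$ so small that $2\delta$ is less than the $\rho$-diameter of $\Omega$ and
$$L:=\log(2e/\delta)\le(1+\varepsilon)\log(\varepsilon/\delta).$$

Let $z_1,\dots,z_n\in\Omega$ be distinct. Join $z_i$ by a path in $\Omega$ to a point at $\rho$-distance greater than $\delta$ from $z_i$. For $0\le t\le\delta$, let $\gamma_i(t)$ be the first point of this path at $\rho$-distance $t$ from $z_i$. The first hitting time increases with $t$, so $\gamma_i$ is a Borel map. Let $\mu_i$ be the image under $\gamma_i$ of the measure $dt/\delta$ on $[0,\delta]$. It is a probability measure with compact support in $\Omega$.

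For every $w\in\mathbb D$, the triangle inequality gives $\rho(w,\gamma_i(t))\ge|t-\rho(w,z_i)|$. Therefore
$$\int g(w,\cdot)\,d\mu_i\le\frac1\delta\int_0^\delta\log\frac1{|t-\rho(w,z_i)|}\,dt\le\frac1\delta\int_{-\delta/2}^{\delta/2}\log\frac1{|t|}\,dt=L .$$
Hence $I_{ij}:=\iint g\,d\mu_i\,d\mu_j\le L$ for all $i,j$. In particular $V(\Omega)\le I_{11}<\infty$.

For $i\ne j$ we claim that
$$I_{ij}\le(1+\varepsilon)\,g(z_i,z_j)+4\varepsilon .$$

- If $\rho(z_i,z_j)\le\delta/\varepsilon$, then $I_{ij}\le L\le(1+\varepsilon)g(z_i,z_j)$ by the choice of $\delta$.
- Otherwise $\rho(\gamma_i(t),\gamma_j(t'))\ge\rho(z_i,z_j)-2\delta\ge(1-2\varepsilon)\rho(z_i,z_j)$ for all $t,t'$. Then $I_{ij}\le g(z_i,z_j)-\log(1-2\varepsilon)\le g(z_i,z_j)+4\varepsilon$.

Using the measure $\frac1n\sum\mu_i$ in the definition of $V(\Omega)$, we obtain
$$V(\Omega)\le\frac1{n^2}\sum_{i,j}I_{ij}\le\frac Ln+4\varepsilon+\frac{2(1+\varepsilon)}{n^2}\sum_{i<j}g(z_i,z_j).$$
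By continuity of $\rho$, the infimum of the last sum over distinct points of $\Omega$ is $E_n(\overline\Omega)$. Take this infimum, let $n\to\infty$, and then let $\varepsilon\to0$. $\square$

## 4. Proof of the theorem

Put $V=V(\Omega)$, $x_n=-\log a_n$ and $S_n=x_1+\dots+x_n$. The $x_n$ are finite by Lemma 1(a), and they are non-decreasing. We must show that $x_n/n\to V$.

Let $\mu$ be a probability measure with compact support $K\subset\Omega$ and $I(\mu)<\infty$. It has no atoms, so $K$ is infinite. Multiplying the inequalities of Lemma 1(a) for $a_1,\dots,a_n$ and using (3), we get
$$S_n\le E_n(K)+O(n\log n)\le\tfrac12n^2I(\mu)+O(n\log n).$$
Since $\mu$ is arbitrary,
$$\limsup_{n\to\infty}S_n/n^2\le V/2.\tag{4}$$

Multiplying the inequalities of Lemma 1(b) for $a_3,\dots,a_n$ gives, for every $\varepsilon>0$,
$$S_n\ge E_{n-1}(\overline\Omega)-\varepsilon n^2-O(n).$$
By Lemma 2, $\liminf S_n/n^2\ge V/2$. Thus
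$$S_n/n^2\longrightarrow V/2.\tag{5}$$

Finally, fix $0<\theta<1$ and let $m=\lfloor\theta n\rfloor$. For large $n$, monotonicity of $(x_n)$ gives
$$\frac{S_n-S_{n-m}}{mn}\le\frac{x_n}{n}\le\frac{S_{n+m}-S_n}{mn}.$$
By (5), the outer terms tend to $(1-\theta/2)V$ and $(1+\theta/2)V$. Letting $\theta\to0$ gives $x_n/n\to V$, that is, $a_n^{1/n}\to e^{-1/\operatorname{Cap}\Omega}$. $\blacksquare$

## 5. Complements

Nothing in this section is needed for the theorem.

**Symbols with $\|\varphi\|_\infty=1$.** *In this case $\operatorname{Cap}\Omega=\infty$ and $a_n^{1/n}\to1$. So the formula holds for every symbol* (compare [1, §3.4]).

*Proof.* The set $\Omega$ is unbounded for the hyperbolic metric $d=\operatorname{artanh}\rho$. Given $T>0$, take a path in $\Omega$ from $\varphi(0)$ to a point at $d$-distance greater than $T$. For $0\le t\le T$, let $\gamma(t)$ be its first point at $d$-distance $t$ from $\varphi(0)$. Then $d(\gamma(t),\gamma(t'))\ge|t-t'|$. Since $g=\log\coth d$, the image $\mu$ of $dt/T$ under $\gamma$ satisfies
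$$I(\mu)\le\frac2T\int_0^\infty\log\coth t\,dt .$$
The integral is finite and $T$ is arbitrary, so $V=0$.

The proofs of Lemma 1(a) and (4) did not use $\|\varphi\|_\infty<1$. Together with $S_n\ge nx_1$, inequality (4) gives (5). The last paragraph of Section 4 now applies. $\square$

**Hardy spaces.** *The formula holds on $H^p$, $1\le p\le\infty$, for every holomorphic $\varphi:\mathbb D\to\mathbb D$* (for $p<\infty$ this is [1, Theorem 4.1]).

*Proof.* The operator $C_\varphi$ is bounded by Littlewood's subordination principle. Only Lemma 1 needs checking. Part (a) has the same proof, because point evaluations are locally uniformly bounded and $\|B_i\|_p=1$.

For part (b), let $r=\|\varphi\|_\infty<1$, take Fekete points of $\overline\Omega$, and put
$$\Lambda f(z)=\sum_{j=1}^n\frac{f(z_j)}{B'(z_j)}\,\frac{B(z)}{z-z_j}.$$
This defines a bounded operator on $H^p$ of rank at most $n$. For $z\in\Omega$ and $r<s<1$, the residue theorem gives Hermite's formula
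$$f(z)-\Lambda f(z)=\frac{B(z)}{2\pi i}\int_{|\zeta|=s}\frac{f(\zeta)\,d\zeta}{B(\zeta)(\zeta-z)} .$$
Letting $s\to1$, we get $|f-\Lambda f|\le|B|\,\|f\|_p/(1-r)$ on $\Omega$. By (2),
$$a_{n+2}\le a_{n+1}\le\|C_\varphi-C_\varphi\Lambda\|\le\frac1{1-r}\,\frac{D_{n+1}(\overline\Omega)}{D_n(\overline\Omega)} .\qquad\square$$

**The capacity of the closure.** When $\overline\Omega\subset\mathbb D$, Lemma 2 and (3) with $K=\overline\Omega$ give $V(\Omega)\le V(\overline\Omega)$. The reverse inequality is trivial. So the equality $\operatorname{Cap}\Omega=\operatorname{Cap}\overline\Omega$, which is an input in [1], is a by-product here.
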